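\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bB}{\mathbf B}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sc}{\mathrm S}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\newcommand{\defi}[1]{\textbf{#1}}

\title[Tensor complexes of arbitrary weight]{Tensor complexes of arbitrary weight: Explicit differentials and the limits of equivariance}
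\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkesch Zamaere, Erman, Kummini and Sam attach a free complex to a universal tensor and a weight. For pinching weights they describe its differential, and they prove that it is a pure, uniformly minimal, equivariant resolution of a Cohen--Macaulay module over $\ZZ$.

We treat all weights. We give a closed formula over $\ZZ$ for the differential, as a sum of determinants indexed by trees. The formula applies to the Weyman complex of any system of multihomogeneous forms. We decide for each weight whether the complex resolves a Cohen--Macaulay module and whether it is equivariant over $\ZZ$; only the pinching weights have both properties. Finally, for each format we determine the characteristics in which all tensor complexes are equivariant.
\end{abstract}

\maketitle

\section{Introduction}

A tensor $\phi$ of format $a\times\bb$, where $\bb=(b_1,\dots,b_n)$, amounts to a system of $a$ multilinear forms on $\PP=\PP^{b_1-1}\times\dots\times\PP^{b_n-1}$. Twist the Koszul complex of the universal system by $\cO(w_1,\dots,w_n)$ and push it forward to the space of tensors. The resulting minimal free complex is the \defi{tensor complex} $F(\phi,w)$ of \cite{BEKS}. The Eagon--Northcott and Buchsbaum--Rim complexes arise in this way, and the Eisenbud--Schreyer pure resolutions are specializations.

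Factors with $b_k=1$ play no role, so we assume $b_k\ge2$. We also omit the weight $w_0$ of \cite{BEKS}, which only shifts the grading. Put
\[
m_k=b_k-1,\qquad m_J=\sum_{k\in J}m_k,\qquad N=\dim\PP,\qquad I_k=[w_k+1,w_k+m_k],
\]
and $G=\GL_a\times\GL_{b_1}\times\dots\times\GL_{b_n}$. Up to reordering the factors, $w$ is \defi{pinching} if the intervals $I_k$ are pairwise disjoint and lie in $[0,a]$.

\begin{thm}[{\cite[Theorem 1.2]{BEKS}}]\label{thm:old}
For a pinching weight, $F(\phi,w)$ resolves a Cohen--Macaulay module, is uniformly minimal over $\ZZ$, is pure, and is $G$-equivariant.
\end{thm}

For these weights the differential is written down in \cite[\S\S4--5]{BEKS}. For other weights it is defined only through the pushforward, and it is not unique. Our first result provides a formula in all cases.

\begin{thm}\label{thm:formula}
For every $a$, $\bb$ and $w$, the differential of $F(\phi,w)$ may be taken to be the sum \eqref{eq:formula}, which is defined over $\ZZ$. The sum runs over marked trees, and a tree with $r$ leaves contributes $r\times r$ determinants of divided differences. The same formula computes the direct image of the twisted Koszul complex of any multihomogeneous forms on $\PP$, of any multidegrees, over any commutative ring.
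\end{thm}

Next we determine how much of Theorem~\ref{thm:old} holds for each weight. A \defi{node} is an integer $l\in[0,a]$ lying in none of the $I_k$. Its \defi{height} is
\[
h(l)=l-m_{C(l)},\qquad\text{where } C(l)=\{k : w_k+m_k<l\}.
\]
Each node $l$ contributes one summand to $F(\phi,w)$, generated in degree $l$ and placed in homological degree $h(l)$. A \defi{link} is a pair of nodes $l'<l$ with $h(l)=h(l')+1$. It is \defi{long} if some node lies strictly between $l'$ and $l$, and \defi{short} otherwise.

We call $F(\phi,w)$ \defi{equivariant over} a ring $R$ if its differential over $R$ can be chosen to commute with the natural action of $G$ on its terms (see Definition~\ref{defn:model} and Lemma~\ref{lem:normalize}).

\begin{thm}\label{thm:classify}
Let $a>N$ and let $w$ be any weight.
\begin{enumerate}
\item[(i)] $F(\phi,w)$ is a resolution if and only if $h(l)\ge0$ for all nodes. It is then uniformly minimal over $\ZZ$, and the resolved module is Cohen--Macaulay if and only if $h(l)\le a-N$ for all nodes.
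\item[(ii)] $F(\phi,w)$ is equivariant over $\ZZ$ if and only if there is no long link.
\item[(iii)] If $F(\phi,w)$ resolves a Cohen--Macaulay module, then
\[
\text{equivariant over $\ZZ$}\iff\text{pure}\iff\text{$w$ is pinching}.
\]
\end{enumerate}
\end{thm}

Part (i) is a routine consequence of the geometric method, and the substance is in (ii). It says that the pinching hypothesis cannot be weakened in the equivariance statement for Cohen--Macaulay weights, unless we allow denominators. The next theorem says which denominators a format needs.

\begin{thm}\label{thm:char}
Every tensor complex is equivariant over $\ZZ[1/N!]$. Moreover, let $a>N$ and let $\Bbbk$ be a field of characteristic $p>0$. Then $F(\phi,w)$ is equivariant over $\Bbbk$ for all $w$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $n=1$;
\item[(ii)] $n=2$ and $p\nmid\binom Nq$ for all $0<q<N$;
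\item[(iii)] $n\ge3$ and $p>N$.
\end{enumerate}
In all other cases equivariance fails for some $F(\phi,w)$ that is a resolution. If $a\ge2N$, it fails for a resolution of a Cohen--Macaulay module.
\end{thm}

For $n=2$ we also find the primes that must be inverted for each individual weight (Proposition~\ref{prop:two}). For $n\ge3$ we do not determine which individual weights are equivariant at a given prime $p\le N$.

\subsection{Earlier work}
For $a=N+1$ these complexes were studied by Weyman and Zelevinsky \cite{WZ}, and Theorem~\ref{thm:classify}(i) then amounts to their criterion for a determinantal formula. They posed the problem of making the maps explicit. On a single projective space this is done by Bezoutians \cite{Jou,DD,Cox07}. On products, explicit maps are known for pure B\'ezout formulas \cite{DE}, for determinantal formulas of systems with scaled supports \cite{EM}, for some mixed multilinear systems \cite{BFMT}, and in the degrees reached by multigraded Sylvester forms \cite{BCN}.

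The closest result is that of Cox and Materov \cite{CM}. In the language of Tate resolutions, they treat all weights for bilinear forms in characteristic zero, using the polarized toric Jacobian. Section~\ref{sec:two} finds the constant that normalizes their map over $\ZZ$. Fl{\o}ystad \cite{Fl} obtains tensor complexes from Tate resolutions in every characteristic. General direct images can be computed by the algorithms of \cite{EES} and of Groh and Zach \cite{GZ}. As far as we know, no closed formula covering all twists and any number of factors has been given.

Our formula iterates a construction on one projective space, in which a product of derivatives of a differential is placed under a residue. That idea is not new: it underlies Bezoutians, the calculus of Atiyah classes \cite{ALJ}, and the pushforward of matrix factorizations \cite{DM}. It is also known that minimal resolutions need not be equivariant in positive characteristic; see \cite{CR} for examples of another kind.

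\subsection{Outline}
After fixing notation in \S\ref{sec:notation}, we prove Theorem~\ref{thm:formula} in \S\ref{sec:formula} and Theorem~\ref{thm:classify}(i) in \S\ref{sec:CM}. Equivariant differentials are constructed in \S\ref{sec:equivariant} and obstructed in \S\ref{sec:obstruction}, which completes Theorem~\ref{thm:classify}. Theorem~\ref{thm:char} is proved in \S\ref{sec:two}, and \S\ref{sec:example} works out the smallest new case.

\section{Notation and the terms of $F(\phi,w)$}\label{sec:notation}

Let $A$ be free over $\ZZ$ with basis $e_1,\dots,e_a$, and let $B_k$ be free with basis $y_{k,1},\dots,y_{k,b_k}$. Put $\bB=B_1\otimes\dots\otimes B_n$ and $S=\Sc^\bullet(A\otimes\bB^*)$, and let $\fm\subset S$ be the ideal of the variables. Let $\KK$ be the Koszul complex of the universal forms $f_1,\dots,f_a\in S\otimes\bB$ on $\operatorname{Spec}S\times\PP$, and let $\pi$ be the first projection. We write $L=\cO(w)$ and $L(t)=\cO(w_1+t,\dots,w_n+t)$, and $\omega$ is the canonical bundle of $\PP$. Equivariance always refers to $G$ as a group scheme.

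If $l\in I_k$ for some $k$, then $L(-l)$ has no cohomology. For a node $l$ it has exactly one nonzero cohomology group,
\[
H(l)=\rH^{m_{C(l)}}(\PP,L(-l))=\bigotimes_{k\in C(l)}\bigl(\det B_k\otimes\Sc^{l-w_k-b_k}B_k\bigr)^*\otimes\bigotimes_{k\notin C(l)}\Sc^{w_k-l}B_k .
\]
The terms of $F=F(\phi,w)$ are
\[
F_i=\bigoplus_{h(l)=i}F^l,\qquad F^l=\textstyle\bigwedge^lA\otimes H(l)\otimes S(-l).
\]
If $l'<l$ are consecutive nodes, then the intervals $I_k$ between them cover all integers between them. Hence
\begin{equation}\label{eq:step}
h(l)\le h(l')+1\quad\text{for consecutive nodes } l'<l.
\end{equation}

Modulo $\fm$ the differential of $\KK$ vanishes, and the hypercohomology of $\KK\otimes L$ becomes $F/\fm F$.

\begin{defn}\label{defn:model}
A \defi{model} over a ring $R$ is a graded differential $\partial$ on $F\otimes R$, with entries in $\fm$, that admits an isomorphism $(F\otimes R,\partial)\cong\mathbf R\pi_*(\KK\otimes L\otimes R)$ in the graded derived category inducing this identification modulo $\fm$. We say that $F$ is \defi{equivariant over $R$} if it has a $G$-equivariant model over $R$.
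\end{defn}

Changing the sign of a summand $F^l$ does not affect equivariance. We therefore fix the signs in the identification of $H(l)$ with a space of monomials as is convenient in \S\ref{sec:formula}.

\begin{lemma}\label{lem:models}
The models over $R$ are the conjugates of any one model by the graded automorphisms $1+U$ with $U(F^l)\subseteq\bigoplus_{l'<l}F^{l'}$. A model has nonzero components $F^l\to F^{l'}$ only along links. Its component along a short link is independent of the model and is $G$-equivariant.
\end{lemma}

\begin{proof}
A derived isomorphism of bounded free complexes is represented by a chain map. A graded map is the identity modulo $\fm$ exactly when it has the form $1+U$. This proves the first claim, and the second holds by degrees. In the equation $(1+U)\partial=\partial'(1+U)$, a term involving $U$ can contribute to the $(l',l)$ component only through a node between $l'$ and $l$. So short components are independent of the model. They are invariant because $G(R')$ permutes the models over every $R$-algebra $R'$.
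\end{proof}

\section{Explicit differentials for all weights}\label{sec:formula}

In this section $R$ is any commutative ring and $f_1,\dots,f_a\in R[y]$ are any multihomogeneous forms. We give $e_i$ homological degree $1$ and the multidegree of $f_i$.

\subsection{The formula}
Let $T_k=\ZZ[y_{k,1},\dots,y_{k,b_k}]$. Let $T_k^\vee$ be its top local cohomology module, spanned by the Laurent monomials with all exponents negative. For $I\subseteq\{1,\dots,n\}$ put $T_I=\bigotimes_{k\in I}T_k^\vee\otimes\bigotimes_{k\notin I}T_k$. Take symbols $\varepsilon_k$ of homological degree $-m_k$, let $\varepsilon_I$ be their product over $I$ in decreasing order, and set
\[
W=\bigoplus_I\varepsilon_I\,\textstyle\bigwedge^\bullet A\otimes T_I\otimes R .
\]
The part $W_w$ of multidegree $w$ is the sum of all cohomology groups of all terms of the Koszul complex twisted by $\cO(w)$. For the universal multilinear forms, $W_w=F$.

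Let $\theta_i$ be contraction with $e_i^*$. Let $\eta_k$ delete $\varepsilon_k$, and act as zero where $\varepsilon_k$ is absent. These operators obey the Koszul sign rule.

Take a second set of variables $y'_{k,j}$. For $J\subseteq I$ and a polynomial $g$ in $y$ and the $y'_{k,j}$ with $k\in J$, define $\Res_Jg\colon T_I\otimes R\to T_{I\setminus J}\otimes R$ as follows. In a given element, rename $y_{k,j}$ as $y'_{k,j}$ for all $k\in J$. Then multiply by $g$ and take the coefficient of $\prod_{k\in J}\prod_j(y'_{k,j})^{-1}$.

\begin{defn}
A \defi{marked tree} $t$ is a planar rooted tree with the following data. The internal vertices carry distinct labels from $\{1,\dots,n\}$, decreasing away from the root. The vertex labelled $k$ has $b_k$ children. For each $j\le b_k$, a leaf $\lambda(k,j)$ is chosen in the subtree at its $j$th child. The tree consisting of one leaf is allowed.
\end{defn}

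If $J$ is the set of labels of $t$, then $t$ has $r=m_J+1$ leaves, which we number $1,\dots,r$ in planar order. For a leaf $s$ and a polynomial $f$, form $f^{[s]}$ by treating each variable $y_{k,j}$ with $k\in J$ as follows:
\begin{itemize}
\item if $\lambda(k,j)<s$, leave it alone;
\item if $\lambda(k,j)>s$, replace it by $y'_{k,j}$;
\item if $\lambda(k,j)=s$, take the divided difference $g\mapsto\bigl(g-g|_{y_{k,j}=y'_{k,j}}\bigr)/(y_{k,j}-y'_{k,j})$.
\end{itemize}
The \defi{word} $\langle t\rangle$ is read off recursively. The leaf $s$ gives $\sum_if_i^{[s]}\theta_i$. A vertex $k$ whose children give $P_1,\dots,P_{b_k}$ gives $P_{b_k}\cdots P_1\eta_k$. Thus
\[
\langle t\rangle=\pm\sum_{i_1<\dots<i_r}\det\bigl(f_{i_j}^{[s]}\bigr)_{1\le j,s\le r}\;\theta_{i_1}\cdots\theta_{i_r}\prod_{k\in J}\eta_k ,
\]
with the sign obtained by reordering the word. The differential of Theorem~\ref{thm:formula} is
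\begin{equation}\label{eq:formula}
\partial=\sum_{t}\Res_{J(t)}\langle t\rangle .
\end{equation}
The one-leaf tree contributes the Koszul differential $\Phi=\sum_if_i\theta_i$. For a tensor complex, the component along a link $(l',l)$ is the sum over the trees with label set $C(l)\setminus C(l')$.

\subsection{One projective space}
Let $T=R[y_1,\dots,y_b]$, with top local cohomology $T^\vee$ and \v Cech complex $\check C$. Let $V$ be an $R$-module with a bounded homological grading and an internal grading. Let $d(y)\in\End_R(V)[y]$ be a homogeneous differential on $V\otimes T$. Take exterior variables $\xi_1,\dots,\xi_b$ of homological and internal degree $1$, and let $\iota=\sum_j(y_j-y_j')\,\partial/\partial\xi_j$.

A \defi{transport} for $d$ is a sequence $\nabla_s\in\bigwedge^s(\xi)\otimes\End_R(V)[y,y']$ of elements of degree zero, with $\nabla_0=1$ and $\nabla_{b+1}=0$, such that
\begin{equation}\label{eq:transport}
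\iota\nabla_s=\nabla_{s-1}\,d(y')-d(y)\,\nabla_{s-1}\qquad(1\le s\le b+1).
\end{equation}
Equivalently, $\nabla=\sum_s\nabla_s$ is a chain map from the differential $d(y')$ to the differential $\iota+d(y)$.

\begin{lemma}\label{lem:ordered}
Put $d_j=d(y_1,\dots,y_j,y'_{j+1},\dots,y'_b)$ and $\delta_j=(d_j-d_{j-1})/(y_j-y'_j)$. Then $\nabla=(1-\xi_b\delta_b)\cdots(1-\xi_1\delta_1)$ is a transport.
\end{lemma}

\begin{proof}
From $d_j^2=d_{j-1}^2=0$ we get $d_j\delta_j+\delta_jd_{j-1}=0$. Hence the even element $P_j=1-\xi_j\delta_j$ satisfies $\iota(P_j)=P_jd_{j-1}-d_jP_j$. Since $\iota$ is a derivation, these identities telescope.
\end{proof}

For any transport write $\nabla_b=\pm\xi_1\cdots\xi_b\,\Theta$. The sign depends only on $b$, and is fixed so that $\Theta=\delta_b\cdots\delta_1$ in Lemma~\ref{lem:ordered}.

\begin{lemma}\label{lem:cone}
For any transport, $d+(\Res\Theta)\eta$ is a differential on $V\otimes T\oplus\varepsilon V\otimes T^\vee$, where $\varepsilon$ has homological degree $1-b$. This complex is quasi-isomorphic over $R$ to $(V\otimes T,d)\otimes_T\check C$.
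\end{lemma}

\begin{proof}
The case $s=b+1$ of \eqref{eq:transport} reads $d(y)\Theta=(-1)^b\Theta d(y')$. So $\Res\Theta$ is a chain map $V\otimes T^\vee[-b]\to V\otimes T$, and our complex is its cone.

Let $\Gamma=\bigotimes_j(R[y'_j]\to R[y_j'^{\pm1}])$, placed in homological degrees $0,\dots,-b$. There is a natural map $V\otimes\Gamma\to V\otimes T$, whose cone is quasi-isomorphic to $V\otimes\check C$. There is also a quasi-isomorphism $V\otimes\Gamma\to V\otimes T^\vee[-b]$. It suffices to show that these two maps correspond under $\pm\Res\Theta$, up to homotopy.

Let $Q=\bigwedge(\xi)\otimes_RT\otimes_R\Gamma$, whose differential is the sum of $\iota$ and that of $\Gamma$. The transport gives a chain map
\[
\nabla\colon(V\otimes\Gamma,d(y'))\longrightarrow(V\otimes T,d(y))\otimes_TQ .
\]
There are two $T$-linear chain maps $p_1,p_2\colon Q\to T$. The map $p_1$ kills the $\xi_j$, projects $\Gamma$ onto $R[y']$, and sets $y'=y$. The map $p_2$ takes the coefficient of $\xi_1\cdots\xi_b/(y'_1\cdots y'_b)$ in the last term of $\Gamma$. Since $\nabla_0=1$, the composite $p_1\nabla$ is the natural map. The composite $p_2\nabla$ is $\pm\Res\Theta$ preceded by the quasi-isomorphism. So it is enough to find a $T$-linear homotopy between $p_1$ and $\pm p_2$.

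Both maps are tensor products over $j$, up to sign, so we may assume $b=1$. Define $\sigma\colon R[y,y'^{\pm1}]\to R[y]$ by discarding the negative powers of $y'$ and then setting $y'=y$. On $R[y,y']$ this is $p_1$, and $-\sigma((y-y')g)$ is the coefficient of $1/y'$ in $g$. Thus $\sigma$ is the required homotopy.
\end{proof}

The construction commutes with base change in $R$. For $d=0$ and $\nabla=1$ it is, up to a sign on the second summand, the usual computation of the cohomology of projective space.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The direct image is computed by the degree $w$ part of the Koszul complex tensored with the \v Cech complexes of all $n$ factors. These are bounded complexes of flat modules, so we may apply Lemma~\ref{lem:cone} to the factors $1,\dots,n$ in turn, counting the later variables among the coefficients. Starting from $d^{(0)}=\Phi$, we obtain
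\begin{equation}\label{eq:recursion}
d^{(k)}=d^{(k-1)}+(\Res_k\Theta_k)\,\eta_k ,
\end{equation}
where $\Theta_k$ comes from a transport for $d^{(k-1)}$ in the variables $y_{k,j}$. Then $(W_w,d^{(n)})$ represents the direct image. In the universal multilinear case it is a model, by the remark preceding this proof.

Use the transports of Lemma~\ref{lem:ordered}, so that $\Theta_k=\delta_{b_k}\cdots\delta_1$. We claim that $d^{(k)}$ is the sum \eqref{eq:formula} over the trees with labels at most $k$. Assume this for $k-1$ and expand $\Theta_k$. We must choose a tree $t_j$ for each factor $\delta_j$. A product in which two of these trees share a label $k'$ vanishes, since $\varepsilon_{k'}$ can be deleted only once. Next apply the Leibniz rule
\[
\delta(g_r\cdots g_1)=\sum_sg_r(y)\cdots g_{s+1}(y)\,\delta(g_s)\,g_{s-1}(y')\cdots g_1(y')
\]
to the word of $t_j$, with $\delta$ the divided difference in $y_{k,j}$. This selects a leaf $\lambda(k,j)$ of $t_j$, and it treats the variables $y_{k,j}$ exactly as in the definition of $f^{[s]}$.

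Finally, let $k'$ be a label of $t_j$. The leaves of $t_1,\dots,t_{j-1}$ act before $\eta_{k'}$, hence on $T_{k'}^\vee$, and so they appear under $\Res_{k'}$ with primed variables. The leaves of the later trees act on $T_{k'}$, with unprimed variables. This again agrees with $f^{[s]}$. So the terms of $(\Res_k\Theta_k)\eta_k$ are those of the marked trees with root $k$.
\end{proof}

We call \eqref{eq:formula} the \defi{tree model}. It is equivariant for $\GL(A)$ and for the diagonal tori of the $\GL(B_k)$.

\section{Resolutions and Cohen--Macaulay weights}\label{sec:CM}

Assume $a>N$. The complex $\KK$ resolves the structure sheaf of a vector bundle $Z$ over $\PP$. Over every field, $Z$ maps birationally onto a variety $Y$ of codimension $a-N$ in the space of tensors \cite[\S2.3 and Remark 8.3]{BEKS}.

\begin{proof}[Proof of Theorem~\ref{thm:classify}(i)]
Over $\ZZ$ and over every field we have $\rH_i(F)=\rH^{-i}(Z,L)$, which vanishes for $i>0$. If some height is negative, then the lowest term of $F$ carries nonzero homology, by minimality. Otherwise $F$ resolves $M=\rH^0(Z,L)$, and $F\otimes\Bbbk$ is a minimal resolution for every field $\Bbbk$. The module $M\otimes\Bbbk$ is torsion-free of rank one on $Y$, and its projective dimension is the largest height. By the Auslander--Buchsbaum formula it is Cohen--Macaulay exactly when this height is at most $a-N$.
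\end{proof}

\begin{remark}
The $7\times(2,2)$ complex with $(w_1,w_2)=(1,-3)$, displayed at the end of \cite[\S5]{BEKS}, has $h(0)=-1$. It has homology in two degrees, so it is not a resolution.
\end{remark}

\begin{lemma}\label{lem:pinching}
Suppose that $0\le h(l)\le a-N$ for all nodes. Then $F$ is pure if and only if $w$ is pinching, and this holds if and only if there is no long link.
\end{lemma}

\begin{proof}
Let $l_0$ be the first node and $l_*$ the last. The intervals below $l_0$ cover $[0,l_0-1]$, so $h(l_0)\le0$. Likewise $h(l_*)\ge a-N$. By \eqref{eq:step}, the heights start at $0$, end at $a-N$, and take every value in between. So $F$ is pure exactly when there are $a-N+1$ nodes. This means that the intervals cover $N$ points of $[0,a]$, that is, $w$ is pinching. In that case the heights increase strictly, and every link is short.

Otherwise there are consecutive nodes $l_1<l_2$ with $h(l_2)\le h(l_1)$. If $h(l_2)\ge1$, then some node $l'<l_1$ has height $h(l_2)-1$, and $(l',l_2)$ is a long link. If $h(l_2)=0$, then some node $l>l_2$ has height $1$, and $(l_0,l)$ is a long link.
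\end{proof}

For resolutions, the normalization modulo $\fm$ in Definition~\ref{defn:model} loses nothing.

\begin{lemma}\label{lem:normalize}
Suppose that $F$ is a resolution, and let $R$ be a field or a subring of $\QQ$. If some $G$-equivariant graded differential $\partial'$ on $F\otimes R$ makes it a minimal resolution of a graded module isomorphic to $M\otimes R$, then $F$ is equivariant over $R$.
\end{lemma}

\begin{proof}
Choose a model $\partial$ and an isomorphism $g$ from $\partial$ to $\partial'$. Let $\bar g$ be its diagonal part. Then $\bar g^{-1}\partial'\bar g$ is a model, and it suffices to show that $\bar g$ commutes with $G(K)$, where $K\supseteq R$ is an algebraically closed field.

For $\gamma\in G(K)$, let $1+U$ carry $\partial$ to the model $\gamma\partial\gamma^{-1}$. Then $g^{-1}\gamma g\gamma^{-1}(1+U)$ is an automorphism of the minimal resolution of $M\otimes K$. This module is torsion-free of rank one on $Y$, so its degree zero endomorphisms are scalars. Reducing modulo $\fm$ gives $\gamma\bar g\gamma^{-1}=\chi(\gamma)\bar g$ for a character $\chi$. Taking determinants shows that $\chi$ has finite order, and so $\chi=1$.
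\end{proof}

\section{Equivariant differentials}\label{sec:equivariant}

\begin{prop}\label{prop:factorial}
Every tensor complex is equivariant over $\ZZ[1/N!]$.
\end{prop}

\begin{proof}
We run the recursion \eqref{eq:recursion} with different transports. Assume that $d=d^{(k-1)}$ is equivariant. Assume also that its part deleting exactly the $\varepsilon_j$ with $j\in J$, which we call its $J$-part, has degree $m_J+1$ in the variables of $S$ and in each remaining set of variables $y$. This holds for $\Phi$.

Write $y_j$ for $y_{k,j}$ and $b$ for $b_k$. In the coordinates $z_j=y_j-y'_j$ and $y'_j$, let $\mathsf d=\sum_j\xi_j\,\partial/\partial z_j$. Then $\iota\mathsf d+\mathsf d\iota=\mathsf e$, the operator that multiplies by the degree in $(z,\xi)$. All three operators commute with $G$.

Suppose that $\nabla_0,\dots,\nabla_{s-1}$ have been constructed, and let $c_s$ be the right side of \eqref{eq:transport}. For $s=1$ it lies in the ideal $(z)$. For $s\ge2$ it is an $\iota$-cycle, since
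\[
\iota c_s=c_{s-1}d(y')+d(y)c_{s-1}=0 .
\]
Inductively, the $J$-part of $c_s$ has total degree $m_J+s$ in $(y,y',\xi)$, where $J\subseteq\{1,\dots,k-1\}$. For $s\le b-1$ this is at most $N$. Hence $\nabla_s=\mathsf d\,\mathsf e^{-1}c_s$ is defined over $\ZZ[1/N!]$, is equivariant, and solves \eqref{eq:transport}.

The last step needs no division. The Koszul complex on $z_1,\dots,z_b$ is acyclic with any coefficients, and $\iota$ is injective on its top term. So there is a unique $\nabla_b$ with $\iota\nabla_b=c_b$, and it is equivariant by uniqueness. The cycle $c_{b+1}$ lies in the top term, so it vanishes.

The $J$-part of $\nabla_b$ has degree $m_J+b=m_{J\cup\{k\}}+1$ in the variables of $S$ and in each later set of variables. Thus $d^{(k)}$ satisfies the inductive hypothesis, and $d^{(n)}$ is an equivariant model.
\end{proof}

\section{An obstruction to equivariance}\label{sec:obstruction}

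\subsection{Reduction to the boundary format}
Let $(l',l)$ be a link with $J=C(l)\setminus C(l')$ nonempty, and put $r=l-l'=m_J+1$. Its \defi{window} is the tensor complex of format $r\times(b_k)_{k\in J}$ and weight $(w_k-l')_{k\in J}$. The nodes of the window are the nodes in $[l',l]$, shifted by $-l'$. Their heights are shifted by $-h(l')$.

\begin{lemma}\label{lem:window}
If $F$ is equivariant over $R$, then so is each of its windows.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ be the universal forms of the window. Specialize $f_i$ to $g_i\prod_{k\notin J}y_{k,1}$ for $i\le r$, and to $0$ for $i>r$. Consider the torus that scales $e_{r+1},\dots,e_a$ and the $y_{k,j}$ with $k\notin J$ independently, and scales $e_1,\dots,e_r$ like $\prod_{k\notin J}y_{k,1}$. It fixes the specialization and commutes with the group of the window. So the tree model and the equivariant model both split into weight spaces.

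Since $r+l'\le a$, one weight space is spanned by the elements
\[
e_E\wedge e_{r+1}\wedge\dots\wedge e_{r+l'}\otimes\mu\otimes\prod_{k\notin J}\mu_k .
\]
Here $E\subseteq\{1,\dots,r\}$, and $\mu$ runs over the Laurent monomials of the appropriate degree in the factors $k\in J$. The monomial $\mu_k$ is $y_{k,1}^{w_k-l'-|E|}$ for $k\notin C(l)$, and $y_{k,1}^{w_k-l'-|E|+m_k}/(y_{k,2}\cdots y_{k,b_k})$ for $k\in C(l')$.

This weight space is the underlying module of the window. By \eqref{eq:formula}, the tree model restricts to the tree model of the window, up to signs of summands. If $1+U$ conjugates the tree model into the equivariant one, then so does its part of torus weight zero. Hence the equivariant model restricts to an equivariant model of the window.
\end{proof}

\subsection{A trace formula}\label{subsec:trace}
In this subsection $F$ is a window. Thus $a=N+1$, the integers $0$ and $a$ are nodes, and all the intervals lie between them. Put $L'=\omega(a)\otimes L^{-1}$, so that $H(0)=\rH^0(L)$ and $H(a)=\rH^0(L')^*$. Let
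\[
D=\frac{N!}{m_1!\cdots m_n!}.
\]
We write $\mu\colon\rH^0(L)\otimes\rH^0(L')\to\rH^0(\omega(a))$ for multiplication, which is surjective.

The \defi{toric Jacobian} $\Jac\colon\bigwedge^a\bB\to\rH^0(\omega(a))$ is the determinant of the first jets of $a$ forms. It is equivariant and defined over $\ZZ$. In the chart $y_{k,1}=1$ it equals $\det(f_i,\partial f_i/\partial y_{k,j})$, where $j\ge2$.

Let $f=(f_1,\dots,f_a)$ be forms over an algebraically closed field $K$ with no common zero. Their Koszul complex is exact, so it has an iterated connecting map $\psi_f\colon H(0)\to H(a)$. For the line bundle $\omega(a)$, this map is the toric residue $\res_f\colon\rH^0(\omega(a))\to K$. Naturality in $L$ gives
\begin{equation}\label{eq:pairing}
\langle\psi_f(s),s'\rangle=\res_f(ss')\qquad(s\in\rH^0(L),\ s'\in\rH^0(L')).
\end{equation}

We use two standard facts over $\CC$ \cite{Cox96,CCD}. First, $\res_f(\Jac f)=\pm D$. Second, if $f_1,\dots,f_N$ meet in a set $X$ of $D$ simple points, then
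\begin{equation}\label{eq:residue}
\res_f(g)=\pm\sum_{x\in X}g(x)/(\Jac f)(x).
\end{equation}
The first fact holds in every characteristic. Indeed, $\res_f(\Jac f)$ is a regular function on the integral $\ZZ$-scheme of systems without a common zero.

For a model $\partial$, let $\Omega$ be its component along $(0,a)$, and let $\Omega_f\in\rH^0(L)\otimes\rH^0(L')$ be its value at $f$.

\begin{prop}\label{prop:trace}
Assume that there is no link $(l_1,l_2)$ with $0<l_1<l_2<a$ and $h(l_1)=0$. Let $\partial$ be an equivariant model over a subring $R\subseteq K$. Then $\mu\Omega=c\Jac$ for some $c\in R$, and
\[
cD=\pm\operatorname{rank}\psi_f\quad\text{in }K .
\]
\end{prop}

\begin{proof}
By $\GL(A)$-equivariance, $\Omega_f$ is multilinear and alternating in $f$. So $\mu\Omega$ is an equivariant map $\bigwedge^a\bB\to\rH^0(\omega(a))$. Since $G$ is transitive on $\PP$, such a map is determined by its composite with evaluation at the point where $y_{k,j}=0$ for all $j\ge2$. This composite is a functional supported on the weight space of weight $\prod_ky_{k,1}^{a-m_k}y_{k,2}\cdots y_{k,b_k}$.

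A wedge of $N+1$ distinct monomials has this weight only if it consists of $\prod_ky_{k,1}$ and the $N$ monomials that differ from it in one factor. So the weight space has rank one, and $\Jac$ takes the value $\pm1$ on its generator. Hence $\mu\Omega=c\Jac$ with $c\in R$.

A model admits a graded chain map to the \v Cech--Koszul total complex that induces the standard identification modulo $\fm$. Such a map respects the filtration by $l$. After specializing at $f$, it therefore identifies the spectral sequence of $F$ with the hypercohomology spectral sequence. The latter converges to zero, so its last differential $d^a\colon E_a\to E_0$ is an isomorphism, where $E_a$ is a subspace of $H(a)$ and $E_0$ is a quotient of $H(0)$. Up to sign, $\psi_f$ is the composite
\[
H(0)\twoheadrightarrow E_0\xrightarrow{(d^a)^{-1}}E_a\hookrightarrow H(a).
\]

Let $\sigma\in E_a$. Then $\partial(\sigma+\tau)\in H(0)$ for some $\tau$ supported on nodes $l<a$ of height $1$. By hypothesis $\partial\tau\in H(0)$. So $\partial\sigma=\Omega_f\sigma$, and this element represents $d^a\sigma$. Thus $\pm\psi_f\Omega_f$ maps $H(a)$ into $E_a$ and is the identity on $E_a$. Its trace is $\dim E_a=\operatorname{rank}\psi_f$. By \eqref{eq:pairing}, the trace of $\psi_f\Omega_f$ is also $\res_f(\mu\Omega_f)=\pm cD$.
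\end{proof}

\begin{lemma}\label{lem:rank}
If the link $(0,a)$ is long, then $0<\operatorname{rank}\psi_f<D$ for some $f$ over $\CC$.
\end{lemma}

\begin{proof}
The rank is positive by \eqref{eq:pairing}, because $\mu$ is surjective and $\res_f\ne0$.

Choose distinct $t_1,\dots,t_a\in\CC$. Put $\ell_k(t)=\sum_jy_{k,j}t^{j-1}$ and $f_i=\prod_k\ell_k(t_i)$. At any point of $\PP$, the product $\prod_k\ell_k$ is a nonzero polynomial of degree at most $N$. So the $f_i$ have no common zero. The zeros of $f_1,\dots,f_N$ correspond to the ordered partitions of $\{t_1,\dots,t_N\}$ into blocks of sizes $m_k$. There are $D$ of them, which is the B\'ezout number, so they are simple. By \eqref{eq:pairing} and \eqref{eq:residue}, it suffices to show that evaluation on this set $X$ fails to be surjective for $\rH^0(L)$ or for $\rH^0(L')$.

By \eqref{eq:step}, some node $l$ with $0<l<a$ has height $0$ or $1$. Indeed, take the first intermediate node of positive height, or the last intermediate node if there is none.

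Suppose $h(l)=0$, and put $I=C(l)$, so that $m_I=l$. Let $\PP_I$ be the product of the factors in $I$. Fix the blocks indexed by $k\notin I$. The corresponding points of $X$ form a reduced complete intersection $X_I$ of $m_I$ multilinear forms in a copy of $\PP_I$. The bundle
\[
\omega_{\PP_I}(m_I)\otimes L^{-1}=\cO\bigl((l-b_k-w_k)_{k\in I}\bigr)
\]
is globally generated, so it has a section $s_0$ vanishing nowhere on $X_I$. The global residue theorem \cite[Chapter 5]{GH} says that the local residues of $ss_0$ at the points of $X_I$ sum to zero for every $s\in\rH^0(L)$. This is a nontrivial linear relation among the values of $s$ on $X$.

Suppose $h(l)=1$, and let $I$ be the complement of $C(l)$, so that $m_I=a-l$. Now $\omega_{\PP_I}(m_I)\otimes L'^{-1}=\cO((w_k-l)_{k\in I})$ is globally generated, and the same argument applies to $L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classify}(ii) and (iii)]
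If all links are short, then the tree model is equivariant by Lemma~\ref{lem:models}. Otherwise choose a long link $(l',l)$ with $l-l'$ minimal. There is no link $(l_1,l_2)$ with $l'<l_1<l_2<l$ and $h(l_1)=h(l')$, since $(l',l_2)$ would then be a smaller long link. So Proposition~\ref{prop:trace} applies to the window of $(l',l)$. If $F$ were equivariant over $\ZZ$, then this window would be too, by Lemma~\ref{lem:window}. Its number $D$ would then divide $\operatorname{rank}\psi_f$, contradicting Lemma~\ref{lem:rank}. This proves (ii), and (iii) follows from Lemma~\ref{lem:pinching}.
\end{proof}

\section{Two factors, and the good characteristics of a format}\label{sec:two}

Let $n=2$. If $I_1$ and $I_2$ are disjoint, then the heights increase strictly and there is no long link. So assume that they meet. Equivalently, $q=m_1+w_1-w_2$ satisfies $0<q<N$. Put
\[
\nu=\binom Nq,\qquad u=\min(w_1,w_2),\qquad v=\max(w_1+b_1,w_2+b_2).
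\]
The nodes are the $l\le u$, with $h(l)=l$, and the $l\ge v$, with $h(l)=l-N$. The long links are the pairs of nodes $(l',l)$ with $l'\le u$, $l\ge v$ and $l-l'=N+1$.

\begin{prop}\label{prop:two}
In this situation the following hold.
\begin{enumerate}
\item[(i)] $F$ is equivariant over $\ZZ[1/\nu]$.
\item[(ii)] If there is a long link and $F$ is equivariant over $R\subseteq\QQ$, then $1/\nu\in R$.
\item[(iii)] If there is a long link $(l',v)$ and $F$ is equivariant over a field, then $\nu\ne0$ in that field.
\end{enumerate}
\end{prop}

\begin{proof}
For a long link put $\alpha=w_1-l'$, $\beta=w_2-l'$, $\alpha'=m_2-\alpha$ and $\beta'=m_1-\beta$. Then $q=\alpha+\beta'$ and $N-q=\alpha'+\beta$. In an equivariant model of the window, the long component is an equivariant map
\begin{equation}\label{eq:cov}
\textstyle\bigwedge^{N+1}\bB\longrightarrow(\det B_1\otimes\Sc^\alpha B_1\otimes\Sc^{\alpha'}B_1)\otimes(\det B_2\otimes\Sc^\beta B_2\otimes\Sc^{\beta'}B_2).
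\end{equation}
One such map is the component $\Jac_{\alpha,\beta}$ of $\Jac(y+y')$ of bidegree $(\alpha,\beta)$ in $y$, as in \cite{CM}.

This map has a coefficient $\pm1$. To see this, take monomials forming a spanning tree of the complete bipartite graph on the $y_{1,j}$ and $y_{2,j}$, with vertex degrees $(\alpha+1,\alpha'+1,1,\dots,1)$ and $(\beta+1,\beta'+1,1,\dots,1)$. Such a tree exists because both sequences are positive with sum $N+1$. Its Jacobian is $\pm y_{1,1}^\alpha y_{1,2}^{\alpha'}y_{2,1}^\beta y_{2,2}^{\beta'}$ by \cite[Lemma 4.1]{CM}.

Put $M_+=\bigoplus_t\rH^0(L(t))$ and $M_-=\bigoplus_t\rH^0(\omega\otimes L^{-1}(t))$. No twist $L(t)$ has intermediate cohomology. So over every field both are Cohen--Macaulay $\Sc^\bullet\bB$-modules of dimension $N+1$, supported on the cone over $\PP$.

\emph{Proof of \textup{(ii)}.}
Work over $\QQ$. A Cauchy summand $\mathbf S_\lambda B_1\otimes\mathbf S_{\lambda'}B_2$ of the source of \eqref{eq:cov} can map nontrivially only if $\lambda$ has $b_1$ rows and $b_2$ columns. As $|\lambda|=b_1+b_2-1$, the partition $\lambda$ is a hook, and it occurs once in the target. Hence the long component is $c_0\Jac_{\alpha,\beta}$ for some $c_0\in\QQ$.

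The window satisfies the hypothesis of Proposition~\ref{prop:trace}, and $E_0$ is the piece of $M_+/(f)M_+$ coming from $H(0)$. By symmetry suppose $e=w_2-w_1\ge0$. Euler's transformation of the hypergeometric series gives the Hilbert series of $M_+$:
\[
\sum_{t\ge0}\binom{m_1+t}{m_1}\binom{m_2+e+t}{m_2}x^t=\frac{1}{(1-x)^{N+1}}\sum_t\binom qt\binom{N-q}{t+e}x^t .
\]
Since $f$ is a regular sequence on $M_+$, we get $\operatorname{rank}\psi_f=\binom q\alpha\binom{N-q}\beta$. Also $\mu\Jac_{\alpha,\beta}=\binom{m_2}\alpha\binom{m_1}\beta\Jac$. Proposition~\ref{prop:trace} now reads
\[
c_0\,\frac{N!}{\alpha!\,\alpha'!\,\beta!\,\beta'!}=\pm\frac{q!\,(N-q)!}{\alpha!\,\alpha'!\,\beta!\,\beta'!},
\]
so $c_0=\pm1/\nu$. Because $\Jac_{\alpha,\beta}$ has a coefficient $\pm1$, Lemma~\ref{lem:window} gives (ii).

\emph{Proof of \textup{(i)}.}
Consider the Koszul cochain complex of $M_+\otimes M_-$ with respect to the elements $z\otimes1-1\otimes z$, for $z$ in a basis of $\bB$. It has a direct summand
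\[
\cH^r=\bigoplus_{l'\le u,\ l\ge v,\ l-l'=r}\textstyle\bigwedge^r\bB^*\otimes H(l')\otimes H(l)^* ,
\]
where $l'$ and $l$ are not restricted to $[0,a]$. Over every field, these elements cut the dimension of the Cohen--Macaulay module $M_+\otimes M_-$ from $2N+2$ to $N+1$. So their grade on it is $N+1$, and $\rH^N(\cH\otimes\mathbb F_p)=0$ for all $p$. Therefore $\rH^{N+1}(\cH)$ is torsion-free.

An element of $\cH^r$ is an alternating multilinear function of $r$ forms. Evaluating it on $f_{i_1},\dots,f_{i_r}$, multiplying by $\theta_{i_1}\cdots\theta_{i_r}\eta_1\eta_2$ and summing gives $\GL(A)$-equivariant maps $F^l\to F^{l'}$. Over $\QQ$ every such map arises from a unique element, by the Cauchy and Pieri rules. The commutator with $\Phi$ corresponds to the differential of $\cH$. In particular the long components of the tree model come from an element $\Omega\in\cH^{N+1}$.

Neither $\cH$ nor $\Omega$ changes if we translate $w$ or change $a$. So we may assume for the moment that all indices occurring in $\cH^r$ for $r\le N+2$ are nodes. Then $\Omega$ is a cocycle. An equivariant model over $\QQ$ exists by Proposition~\ref{prop:factorial}. It is given by a cocycle $\Omega'$, whose components are the $\pm\Jac_{\alpha,\beta}/\nu$ by the proof of (ii). The two models are conjugate, and we may replace the conjugating automorphism by its $\GL(A)$-invariant part. So $\Omega'-\Omega$ is a coboundary over $\QQ$. By torsion-freeness,
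\begin{equation}\label{eq:coboundary}
\nu\Omega'-\nu\Omega\ \text{ is a coboundary over }\ZZ .
\end{equation}
Thus $\Omega'-\Omega$ is the coboundary of some $U\in\cH^N[1/\nu]$. For the original $a$ and $w$, conjugation by $1\pm U$ turns the tree model into an equivariant one.

\emph{Proof of \textup{(iii)}.}
Pass to the window and to an algebraically closed field. Since $l=v$, we have $\alpha'=0$ or $\beta'=0$; say $\alpha'=0$. We claim that $\Jac_{\alpha,\beta}$ spans the equivariant maps \eqref{eq:cov}.

Such a map is determined by its coefficient of $y_{1,1}^{m_2}$. That coefficient is supported on the $B_1$-weight space $\det B_2\otimes B_2^{\otimes m_1}$. Equivariance under permutations of $y_{1,2},\dots,y_{1,b_1}$ makes it factor through a $\GL(B_2)$-map $\Sc^{m_1}B_2\to\Sc^\beta B_2\otimes\Sc^{\beta'}B_2$. Pairs of independent vectors form a dense orbit, so this last map is determined by its coefficient of $y_{2,1}^\beta\otimes y_{2,2}^{\beta'}$. That coefficient is supported on a weight space of dimension one, which proves the claim.

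If $\nu=0$ in the field, then $\Jac_{\alpha,\beta}$ is a component of a coboundary, by \eqref{eq:coboundary}. So the equivariant model is conjugate to a differential with no long component. But no short link ends at $v=a$. Hence $F^a$ would split off with zero differential. This contradicts the exactness of $F$ at a system with no common zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The first assertion is Proposition~\ref{prop:factorial}, and it shows that (iii) is sufficient. For $n=1$ there are no long links, and (ii) is sufficient by Proposition~\ref{prop:two}(i).

Conversely, suppose that $n\ge2$ and that all weights are equivariant over $\Bbbk$. Any window on a set $J$ of factors occurs as the window of the link $(0,m_J+1)$ for the format $a\times\bb$. To see this, let the other intervals tile $[a-(N-m_J)+1,a]$, which is possible as $a>N$. We use Lemma~\ref{lem:window} for two kinds of windows.

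First take $J=\{1,\dots,n\}$ and $w_k=N-m_k$. Then $H(N+1)$ has rank one, and $0$ is the only node of height $0$. So $\psi_f$ has rank one, and Proposition~\ref{prop:trace} gives $p\nmid D$.

Next take $J=\{j,k\}$ and any $0<q<m_j+m_k$. Choose $w_j-w_k=q-m_j$, translated so that $v=m_J+1$. Proposition~\ref{prop:two}(iii) gives $p\nmid\binom{m_j+m_k}q$. This proves the theorem for $n=2$. In general, taking $q=p-1$ and applying Lucas's theorem gives
\begin{equation}\label{eq:lucas}
m_j+m_k\ge p\ \Longrightarrow\ m_j+m_k\equiv-1\pmod p .
\end{equation}

Suppose that $n\ge3$ and $N\ge p$. Since $p\nmid D$, Kummer's theorem says that adding the $m_k$ in base $p$ involves no carry. Hence some $m_k$, say $m_1$, is at least $p$. Let $r_k$ be the last digit of $m_k$. Then \eqref{eq:lucas} gives $r_1+r_2=r_1+r_3=p-1$, while $r_1+r_2+r_3\le p-1$. So $r_2=r_3=0$. Thus $m_2+m_3$ is a positive multiple of $p$, contradicting \eqref{eq:lucas}.

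In each weight used above, the nodes below $m_J+1$ have heights in $[0,N]$, and the others have heights in $[1,a-N]$. The last assertions therefore follow from Theorem~\ref{thm:classify}(i).
\end{proof}

\section{A detailed example}\label{sec:example}

Take the format $3\times(2,2)$ and $w=(0,0)$. Here $I_1=I_2=\{1\}$, and the nodes $0,2,3$ have heights $0,0,1$. So
\[
F\colon\quad S\oplus S(-2)^3\longleftarrow S(-3)^4\longleftarrow0
\]
resolves a Cohen--Macaulay module, and $(0,3)$ is a long link.

Write $f_i=\sum x_{i,jk}\,y_{1,j}y_{2,k}$, and let $x_{jk}$ be the column vector $(x_{i,jk})_i$. Four marked trees have label set $\{1,2\}$. Only terms free of unprimed variables contribute along $(0,3)$, because $H(0)$ consists of constants. The only tree that has such a term is the one in which vertex $1$ is the second child of the root and $\lambda(2,2)=3$. It contributes
\[
\pm\,y'_{2,2}\det\bigl(y'_{1,1}x_{11}+y'_{1,2}x_{21},\ x_{12},\ x_{22}\bigr).
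\]
Let $\Delta_{11},\Delta_{12},\Delta_{21},\Delta_{22}$ be the maximal minors of $(x_{11}\ x_{12}\ x_{21}\ x_{22})$ obtained by deleting the named column, with signs $+,-,+,-$. Up to signs of rows, the tree model is
\[
\begin{pmatrix}
0&\Delta_{21}&0&-\Delta_{11}\\
x_{1,11}&x_{1,12}&x_{1,21}&x_{1,22}\\
x_{2,11}&x_{2,12}&x_{2,21}&x_{2,22}\\
x_{3,11}&x_{3,12}&x_{3,21}&x_{3,22}
\end{pmatrix}.
\]
Its determinant is $\pm(\Delta_{11}\Delta_{22}-\Delta_{12}\Delta_{21})$, the $3\times2\times2$ hyperdeterminant.

Here $\nu=2$, and the equivariant model has first row $\frac12(-\Delta_{22},\Delta_{21},\Delta_{12},-\Delta_{11})$. Either first row is obtained by evaluating at $\Delta$ a bilinear form whose associated quadratic form defines the Segre quadric. The only invariant choice is half the polar form, and so this resolution is equivariant exactly when $2$ is invertible.

\end{document}
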